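\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\HH{\mathcal{H}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\SS{\mathcal{S}}
\def\newspan{\operatorname{span}}
\def\coker{\operatorname{coker}}
\def\Sub{\operatorname{Sub}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification and self-similar groups]{Classification of the Cuntz-Pimsner algebras\\ of self-similar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple nuclear $C^*$-algebras which arise as Cuntz-Pimsner algebras of self-similar group actions. They are exactly the unital Kirchberg algebras which satisfy the universal coefficient theorem and whose unit has finite order in $K_0$. In particular they are classified by $K$-theory, whether or not the underlying groupoid is Hausdorff.

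For a contracting action, the Cuntz-Pimsner algebra has a unique equilibrium state, and the image of the algebra in the associated representation is simple. We show that these simple algebras are exactly those members of the above class whose $K$-groups are finitely generated and have equal rank.
\end{abstract}

\maketitle

\section{Introduction}

A self-similar action of a group $G$ on the words in a finite alphabet $X$ gives rise to a $C^*$-algebra $\OO(G,X)$, generated by a unitary representation of $G$ and a Cuntz family indexed by $X$ \cite{nek04,nek09}. The examples include the Cuntz algebras, the algebras of integer dilation matrices, and algebras built from the Grigorchuk and basilica groups. Laca, Raeburn, Ramagge and Whittaker \cite{lrrw} proved that, for a contracting action, the natural dynamics on $\OO(G,X)$ has exactly one KMS state. The image of $\OO(G,X)$ in the GNS representation of this state is its unique simple quotient $\OO_{\min}(G,X)$, which is purely infinite. Here we find out which $C^*$-algebras these are.

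A Kirchberg algebra is a separable, simple, nuclear, purely infinite $C^*$-algebra. By the Kirchberg-Phillips theorem \cite{ph}, a unital Kirchberg algebra which satisfies the universal coefficient theorem (UCT) is determined by the triple $(K_0,[1],K_1)$. Simplicity of $\OO(G,X)$ is now well understood \cite{cepss,gnsv}, and Hume \cite{hume} has characterised the actions for which it is a Kirchberg algebra. Two problems remain: to prove the UCT, and to find the triples which occur.

To our knowledge, these problems have been treated only under extra hypotheses. The algebra $\OO(G,X)$ comes from an ample groupoid, and Tu's theorem \cite{tu} gives the UCT when this groupoid is amenable and Hausdorff. But the groupoid is not Hausdorff even for the Grigorchuk group. Pimsner's exact sequence \cite{pim} gives the UCT when $G$ is amenable, and it underlies the computations of $K$-theory in \cite{nek09,ms}. It requires information about $C^*(G)$, and does not directly apply to a proper quotient $\OO_{\min}(G,X)$. For contracting actions which are also regular, there is a $KK$-duality with the limit dynamical system \cite{bbghsw}, which forces the $K$-groups to be finitely generated; regular actions have Hausdorff groupoids. In the other direction, Katsura's models for Kirchberg algebras \cite{kat} are self-similar actions on graphs \cite{ep}, but the graphs generally have many vertices, whereas $\OO(G,X)$ corresponds to a graph with one vertex.

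We solve both problems. For every self-similar action, $\OO(G,X)$ satisfies the UCT as soon as it is nuclear (Theorem~\ref{uct}). For every contracting action, both $\OO(G,X)$ and $\OO_{\min}(G,X)$ satisfy the UCT and have finitely generated $K$-groups of equal rank (Theorem~\ref{fg}). We do not assume that $G$ is amenable, or that the action is regular or self-replicating. The Cuntz relation forces $[1]$ to have finite order, and we show that there are no further restrictions (Theorem~\ref{realise}). Together these results give a complete list of the simple nuclear algebras $\OO(G,X)$, and of the algebras $\OO_{\min}(G,X)$ of contracting actions (Theorem~\ref{main}).

For the general theorem, we map the fixed-point algebra of the dynamics into the algebra of a Hausdorff groupoid, which is a variant of the Hausdorff cover in \cite{bghl}. The new observation is that the levels of the tree split this map asymptotically, so that a theorem of Barlak and Szab\'o \cite{bs} applies. For contracting actions, we translate a Bott element along an almost invariant partition of unity, and thereby factor through algebras with finite-dimensional fibres. This argument is in the spirit of controlled $K$-theory \cite{gwy,wy}, and the intermediate algebras resemble those of Kasparov and Skandalis \cite{ks}.

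We fix notation in \S\ref{sec:prelim} and prove the general theorem in \S\ref{sec:uct}. We construct the partitions of unity in \S\ref{sec:width}, and apply them to $K$-theory in \S\ref{sec:fg}. In \S\ref{sec:exist} we build actions with prescribed invariants, and \S\ref{sec:class} contains the classification and some examples.

\section{Self-similar actions and their algebras}\label{sec:prelim}

Throughout, $X$ is a set with $d$ elements, $2\leq d<\infty$, and groups are countable. A \emph{self-similar structure} on a group $G$ consists of an action of $G$ on $X$ and a map $(g,x)\mapsto g|_x\in G$ satisfying $(gh)|_x=g|_{h\cdot x}h|_x$. The rules $g\cdot(xw)=(g\cdot x)(g|_x\cdot w)$ and $g|_{xw}=(g|_x)|_w$ extend these data to the set $X^*$ of finite words, and then
\[
(gh)|_v=g|_{h\cdot v}h|_v\quad\text{and}\quad g^{-1}|_{g\cdot v}=(g|_v)^{-1}\quad\text{for $v\in X^*$.}
\]
As in \cite{lrrw}, we speak of a \emph{self-similar action} when $G$ acts faithfully on $X^*$. Structures which are not faithful will be a tool in \S\ref{sec:exist}. An action is \emph{contracting} if there is a finite set $\NN\subset G$ such that, for each $g$, we have $g|_v\in\NN$ for all sufficiently long $v$. We write $X^\omega$ for the space of infinite words, $\xi(n)$ for the prefix of $\xi$ of length $n$, and $Z(v)$ for the set of infinite words beginning with $v$.

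The algebra $\OO(G,X)$ is universal for a unitary representation $u$ of $G$ and isometries $\{s_x:x\in X\}$ such that
\[
\sum_{x\in X}s_xs_x^*=1\quad\text{and}\quad u_gs_x=s_{g\cdot x}u_{g|_x}
\]
\cite[Corollary~3.5]{lrrw}. The elements $s_vu_gs_w^*$ span a dense subalgebra, and
\begin{equation}\label{expand}
u_g=\sum_{v\in X^n}s_{g\cdot v}u_{g|_v}s_v^*\quad\text{for every $n$.}
\end{equation}
We identify $s_vs_v^*$ with the characteristic function of $Z(v)$, so that $C(X^\omega)\subset\OO(G,X)$. The dynamics is given by $\sigma_t(u_g)=u_g$ and $\sigma_t(s_x)=e^{it}s_x$.

By an \emph{invariant quotient} we mean a quotient $Q$ of $\OO(G,X)$ by a proper $\sigma$-invariant ideal, possibly zero. Its \emph{core} is the fixed-point algebra $F:=Q^\sigma$. Let $A$ be the $C^*$-subalgebra of $Q$ generated by the $u_g$. The algebras
\[
A_n:=\newspan\{s_vas_w^*:v,w\in X^n,\ a\in A\}\cong M_{X^n}(A)
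\]
are increasing by \eqref{expand}, and their union is dense in $F$. The inclusion of $A$ in $A_1$ is the homomorphism $\Phi:A\to M_X(A)$ which takes $u_g$ to $\sum_xe_{g\cdot x,x}\otimes u_{g|_x}$. Thus $K_*(F)=\varinjlim(K_*(A),\Phi_*)$. We write $\iota_n:K_*(A)\to K_*(F)$ for the canonical maps, and $\lambda$ for the automorphism of $K_*(F)$ such that $\lambda\iota_n=\iota_{n+1}$. The following facts are standard \cite{nek09,pas,pim}.

\begin{lemma}\label{core}
Let $Q$ be an invariant quotient with core $F$.
\begin{enumerate}
\item If $F$ is nuclear and satisfies the UCT, then the same is true of $Q$.
\item For $j=0,1$ there is an exact sequence
\[
0\to\coker\big(1-\lambda|_{K_j(F)}\big)\to K_j(Q)\to\ker\big(1-\lambda|_{K_{1-j}(F)}\big)\to0,
\]
whose first map is induced by the inclusion of $F$. The map $\iota_0$ identifies the kernel and cokernel of $1-\Phi_*$ with those of $1-\lambda$.
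\item If $Q=\OO(G,X)$, then $F=\varinjlim M_{X^n}(C^*(G))$, and \textnormal{(2)} holds with $C^*(G)$ in place of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dynamics is an action of $\T$, and the Cuntz relation implies that $Q\rtimes\T$ is Morita equivalent to $F$. By Takai duality, $Q$ is stably isomorphic to $(Q\rtimes\T)\rtimes\Z$. This gives (1), and the Pimsner-Voiculescu sequence gives the sequence in (2). The last assertion of (2) holds because direct limits are exact and $\Phi_*$ acts as the identity on the kernel and cokernel of $1-\Phi_*$.

For (3), let $F'$ be the direct limit and fix $y\in X$. The map $b\mapsto e_{yy}\otimes b$ is an isomorphism of $F'$ onto a corner of itself. The crossed product by this endomorphism contains $F'$ and an implementing isometry $s$. The isometries $e_{xy}s$ and the canonical unitaries satisfy the relations of $\OO(G,X)$, and the resulting homomorphism inverts the canonical surjection $F'\to F$.
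\end{proof}

The next result is due to Nekrashevych \cite{nek04,nek09}. We include the short proof.

\begin{prop}\label{min}
Let $(G,X)$ be a self-similar action. Then $\OO(G,X)$ has a largest proper ideal $\JJ$, and $\OO_{\min}(G,X):=\OO(G,X)/\JJ$ is a simple, purely infinite invariant quotient.
\end{prop}

\begin{proof}
Call $\xi\in X^\omega$ \emph{generic} if, whenever $\xi=w\eta=v(g\cdot\eta)$, we have $v=w$ and $g|_{\eta(n)}=e$ for some $n$. For each triple $(v,g,w)$, the points which violate this condition form a closed nowhere dense set. Indeed, if $|v|\neq|w|$ there is at most one such point, and if $v=w$ the set contains no cylinder because the action is faithful. So there is a generic point $\xi$.

For $a=s_vu_gs_w^*$, the sequence $s_{\xi(n)}^*as_{\xi(n)}$ is eventually $0$ or eventually $1$. Hence there is a state $\phi_\xi$ such that $s_{\xi(n)}^*as_{\xi(n)}\to\phi_\xi(a)1$ in norm for every $a$. Let $\JJ$ be the kernel of its GNS representation. If $a\notin\JJ$, there exists $b$ with $\phi_\xi(b^*a^*ab)=1$. Then $s_{\xi(n)}^*b^*a^*abs_{\xi(n)}$ is invertible for large $n$, so $c^*a^*ac=1$ for some $c$. Thus $\JJ$ contains every proper ideal, and the quotient is simple and purely infinite. Being the largest proper ideal, $\JJ$ is invariant.
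\end{proof}

\begin{remark}
Suppose that every $g$ has only finitely many restrictions, as is true for contracting actions, and let $\psi$ be the unique KMS state of \cite[Theorem~7.3]{lrrw}. The estimate in the proof of that theorem shows that almost every $\xi$ is generic for the uniform Bernoulli measure $\mu$, and the formula for $\psi$ says that $\psi=\int\phi_\xi\,d\mu(\xi)$. So $\psi$ vanishes on $\JJ$, and $\OO_{\min}(G,X)$ is the image of the GNS representation of $\psi$.
\end{remark}

\section{The universal coefficient theorem}\label{sec:uct}

\begin{thm}\label{uct}
Let $(G,X)$ be a self-similar action. If $\OO(G,X)$ is nuclear, then it satisfies the UCT.
\end{thm}

We use two published results. By \cite{tu}, the $C^*$-algebra of a second countable, amenable, Hausdorff \'etale groupoid satisfies the UCT; it is also nuclear \cite{ar}. For the second, write $F_\infty:=\ell^\infty(F)/c_0(F)$. By \cite[Theorem~2.10]{bs}, a separable $C^*$-algebra $F$ satisfies the UCT if its diagonal embedding in $F_\infty$ factors through a separable nuclear $C^*$-algebra which satisfies the UCT. In this section $F$ is the core of $\OO(G,X)$.

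Let $\Gamma_n$ be the group of homeomorphisms of $X^\omega$ of the form
\[
\gamma(v\eta)=\gamma(v)(\gamma|_v\cdot\eta)\qquad(v\in X^n),
\]
where $v\mapsto\gamma(v)$ is a permutation of $X^n$ and each $\gamma|_v$ belongs to $G$. These groups are increasing, and we set $\Gamma:=\bigcup_n\Gamma_n$. Faithfulness and \eqref{expand} imply that $u_\gamma:=\sum_vs_{\gamma(v)}u_{\gamma|_v}s_v^*$ is a well-defined unitary representation of $\Gamma$ in $F$, which implements the action of $\Gamma$ on $C(X^\omega)$.

Write $\Gamma_\xi$ for the stabiliser of $\xi$, and $\Gamma^0_\xi$ for the subgroup of elements which act trivially near $\xi$. Let $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ be the compact space of subgroups, on which $\Gamma$ acts by conjugation. Then
\[
\Omega:=\{(\xi,H)\in X^\omega\times\Sub(\Gamma):\Gamma^0_\xi\subset H\subset\Gamma_\xi\}
\]
is closed and invariant. The pairs $(\gamma,(\xi,H))$ with $\gamma\in H$ form a clopen normal subgroupoid of the transformation groupoid $\Gamma\ltimes\Omega$. The quotient $\HH$ is therefore a second countable Hausdorff \'etale groupoid. Its arrows with source $(\xi,H)$ are indexed by $\Gamma/H$.

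The algebra $C^*(\HH)$ is generated by $C(\Omega)$ and unitaries $U_\gamma$ implementing the action. If $\chi_\gamma$ is the characteristic function of $\{(\xi,H):\gamma\in H\}$, then
\begin{equation}\label{coset}
U_\gamma\chi_\gamma=\chi_\gamma.
\end{equation}
Every covariant pair satisfying \eqref{coset} extends to $C^*(\HH)$. To see this, suppose that a finite sum $\sum U_\gamma f_\gamma$, with $f_\gamma$ locally constant, vanishes as a function on $\HH$. Partition $\Omega$ into clopen sets on which the relevant $f_\gamma$ and $\chi_{\gamma^{-1}\gamma'}$ are constant. On each of these sets the coefficients in each coset sum to zero, so the vanishing is a consequence of \eqref{coset}. The pair therefore represents the locally constant functions in $C_c(\HH)$. This representation is bounded by the supremum norm on each bisection, and so extends.

\begin{lemma}\label{split}
There are homomorphisms $\kappa:F\to C^*(\HH)$ and $\rho:C^*(\HH)\to F_\infty$ such that $\kappa(u_\gamma)=U_\gamma$ and $\rho\circ\kappa$ is the diagonal embedding.
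\end{lemma}

\begin{proof}
We view $C(X^\omega)$ as a subalgebra of $C(\Omega)$. Given $v,w\in X^n$ and $g\in G$, choose $\gamma\in\Gamma_n$ with $\gamma(w\eta)=v(g\cdot\eta)$ for all $\eta$. Two choices differ by an element which is trivial on $Z(w)$, and such an element lies in $H$ whenever $(\xi,H)\in\Omega$ and $\xi\in Z(w)$. So by \eqref{coset}, $U_\gamma1_{Z(w)}$ is independent of the choice. The assignments $e_{vw}\otimes\delta_g\mapsto U_\gamma1_{Z(w)}$ define homomorphisms on the algebras $M_{X^n}(C^*(G))$, which are compatible with the connecting maps. Now Lemma~\ref{core}\,(3) gives $\kappa$.

Define continuous maps $r_n:X^\omega\to X^\omega\times\Sub(\Gamma)$ by $r_n(\xi)=(\xi,H_n(\xi))$, where
\[
H_n(\xi):=\{\gamma\in\Gamma_n:\gamma\text{ acts trivially on }Z(\xi(n))\}.
\]
Since $\Gamma_n$ permutes the cylinders of length $n$, the map $r_n$ is $\Gamma_n$-equivariant. We claim that every limit point $(\xi,H)$ of a sequence $r_n(\xi_n)$ lies in $\Omega$. The inclusions $H_n(\xi_n)\subset\Gamma_{\xi_n}$ pass to the limit. If $\gamma\in\Gamma_\xi^0$, then for some $k$ we have $\gamma\in\Gamma_k$ and $\gamma$ is trivial on $Z(\xi(k))$. Then $\gamma\in H_n(\xi_n)$ whenever $n\geq k$ and $\xi_n\in Z(\xi(k))$, so $\gamma\in H$. This proves the claim.

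By compactness, $\|f\circ r_n\|\to0$ for every continuous $f$ which vanishes on $\Omega$. Hence $f\mapsto(f\circ r_n)_n$ induces a homomorphism $C(\Omega)\to F_\infty$. Every $\gamma$ eventually belongs to $\Gamma_n$, so this homomorphism and the constant sequences $u_\gamma$ form a covariant pair. For $\gamma\in\Gamma_n$, the image of $\chi_\gamma$ has $n$th term
\[
\sum\{s_vs_v^*:v\in X^n,\ \gamma(v)=v,\ \gamma|_v=e\},
\]
which is unchanged by multiplication by $u_\gamma$. So the pair satisfies \eqref{coset}, and defines $\rho$. The composition $\rho\circ\kappa$ is diagonal on $C(X^\omega)$ and on the $u_\gamma$, and these generate $F$.
\end{proof}

The proof of the next lemma adapts the usual passage from nuclearity to amenability; compare \cite{ar,bghl}.

\begin{lemma}\label{amen}
If $F$ is nuclear, then $\HH$ is amenable.
\end{lemma}

\begin{proof}
For $\omega=(\xi,H)\in\Omega$, let $\pi_\omega$ be the composition of $\kappa$ with the regular representation on $\ell^2(\Gamma/H)$. Write $\epsilon_{\gamma H}$ for the basis vectors, so that $\pi_\omega(u_\gamma)\epsilon_H=\epsilon_{\gamma H}$. Right translation gives a unitary $R_\gamma:\ell^2(\Gamma/\gamma H\gamma^{-1})\to\ell^2(\Gamma/H)$ which intertwines $\pi_{\gamma\omega}$ with $\pi_\omega$, and takes $\epsilon_{\gamma H\gamma^{-1}}$ to $\epsilon_{\gamma H}$.

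Fix a finite set $K\subset\Gamma$ and $\varepsilon>0$. Choose unital completely positive maps $\alpha:F\to M_k$ and $\beta:M_k\to F$ with $\|\beta\alpha(u_\gamma)-u_\gamma\|<\varepsilon$ for $\gamma\in K$. Write $\alpha=V^*\pi(\cdot)V$ for a representation $\pi$ and an isometry $V$, and write $\beta(e_{ij})=\sum_{l=1}^kb_{li}^*b_{lj}$ with $b_{lj}\in F$. Set
\[
\zeta_\omega:=\sum_{j,l}Ve_j\otimes e_l\otimes\pi_\omega(b_{lj})\epsilon_H.
\]
Expanding the sums gives, for $a\in F$ and $\gamma\in\Gamma$,
\[
\big((\pi(a)\otimes1\otimes1)\zeta_\omega\,\big|\,(1\otimes1\otimes R_\gamma)\zeta_{\gamma\omega}\big)=\big(\pi_\omega(\beta\alpha(a))\epsilon_H\,\big|\,\epsilon_{\gamma H}\big).
\]
Taking $a=1$ and $\gamma=e$ shows that $\|\zeta_\omega\|=1$. For $\gamma\in K$ and $a=u_\gamma$, the right-hand side is within $\varepsilon$ of $1$.

View $\zeta_\omega$ as a vector-valued function on $\Gamma/H$, and let $\eta_\omega\in\ell^2(\Gamma/H)$ be its pointwise norm. Then $\|\eta_\omega\|_2=1$, and $\|\eta_\omega-R_\gamma\eta_{\gamma\omega}\|_2^2\leq2\varepsilon$ for all $\gamma\in K$ and $\omega\in\Omega$. Since $\HH$ is Hausdorff, the elements $\kappa(b_{lj})$ give continuous functions on $\HH$, so $\eta$ is continuous. Every compact subset of $\HH$ lies in the image of some $K\times\Omega$. The functions $\eta^2$ are therefore approximately invariant continuous probability densities, and $\HH$ is amenable \cite[\S2.2]{ar}.
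\end{proof}

\begin{proof}[Proof of Theorem~\ref{uct}]
The core $F$ is the range of a conditional expectation on $\OO(G,X)$, and hence is nuclear. By Lemma~\ref{amen} and Tu's theorem, $C^*(\HH)$ is nuclear and satisfies the UCT. Lemma~\ref{split} and the theorem of Barlak and Szab\'o give the UCT for $F$, and Lemma~\ref{core}\,(1) gives it for $\OO(G,X)$.
\end{proof}

\section{Finite-dimensional approximations}\label{sec:width}

To handle quotients we need a second method. We say that a self-similar structure has \emph{width at most $m$} if, for each finite $K\subset G$, the set $K|_v:=\{g|_v:g\in K\}$ has at most $m$ elements for all sufficiently long $v$. A contracting action has width at most $|\NN|$.

\begin{thm}\label{width}
Suppose that a self-similar structure $(G,X)$ has finite width, and let $Q$ be an invariant quotient of $\OO(G,X)$.
\begin{enumerate}
\item The algebra $Q$ is nuclear and satisfies the UCT.
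\item If the quotient map is injective on $\newspan\{u_h:h\in H\}$ for every finite subgroup $H$ of $G$, then $Q=\OO(G,X)$.
\end{enumerate}
\end{thm}

For contracting actions, nuclearity is known, and (2) is close to the simplicity criterion of \cite{gnsv}. We need both in the present generality in \S\ref{sec:exist}. The first lemma averages over radii, as in the proof that hyperbolic groups act amenably on their boundaries \cite{adams}.

\begin{lemma}\label{partition}
Suppose that the width is at most $m$, that $K\subset G$ is finite, and that $\varepsilon>0$. For all sufficiently large $n$ there are functions $p_1,\dots,p_m:X^n\to[0,1]$ with sum $1$, and finite sets $S_i(v)\subset G$, with the following properties. The set $S_i(v)$ is empty if $p_i(v)=0$, and contains $e$ otherwise. For $g\in K$ and $v\in X^n$,
\begin{enumerate}
\item $|p_i(g\cdot v)-p_i(v)|\leq\varepsilon$, and
\item $S_i(g\cdot v)\,g|_v=S_i(v)$ whenever $p_i(v)>\varepsilon$.
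\end{enumerate}
For a contracting action and $m=|\NN|$, we can arrange that $S_i(v)\subset\NN$.
\end{lemma}

\begin{proof}
We may suppose that $e\in K=K^{-1}$. The sets $S(v,r):=K^r|_v$ contain $e$ and increase with $r$. The identity $(hg)|_v=h|_{g\cdot v}g|_v$ gives
\begin{equation}\label{sandwich}
S(v,r-1)\subset S(g\cdot v,r)\,g|_v\subset S(v,r+1)\quad\text{for $g\in K$.}
\end{equation}
Fix an integer $R\geq2/\varepsilon$. For large $n$ and $v\in X^n$, the set $S(v,R)$ has at most $m$ elements, and it lies in $\NN$ in the contracting case. The integers $r\in[1,R]$ with $|S(v,r)|=i$ form an interval on which $S(v,r)$ is constant. Let $Rp_i(v)$ be the number of integers in this interval, and let $S_i(v)$ be the constant value, or the empty set if the interval is empty.

If $r$ lies in the interval and is not an endpoint, then \eqref{sandwich} gives $S(g\cdot v,r)g|_v=S_i(v)$. Hence $p_i(g\cdot v)\geq p_i(v)-2/R$, and (1) follows by symmetry. If $p_i(v)>\varepsilon$, there is such an $r$, and this gives (2).
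\end{proof}

Given these data, we define
\begin{equation}\label{defD}
D_i:=\newspan\{s_wu_gs_v^*:v,w\in X^n,\ S_i(w)g=S_i(v)\neq\varnothing\}\subset A_n.
\end{equation}
The spanning set is finite, and together with $0$ it is closed under products and adjoints. So $D_i$ is a finite-dimensional $C^*$-algebra. By \eqref{expand} and Lemma~\ref{partition}\,(2),
\begin{equation}\label{inD}
u_gf\in D_i\quad\text{if $g\in K$ and $f:X^n\to\C$ vanishes wherever $p_i\leq\varepsilon$.}
\end{equation}

Let $\SS$ be the set of elements $T=s_yu_gs_z^*$ with $|y|=|z|$; its span is dense in the core $F$. Define $\theta_T:Z(z)\to Z(y)$ by $\theta_T(z\eta)=y(g\cdot\eta)$. Then
\begin{equation}\label{comm}
\|fT-Tf\|\leq\sup_{Z(z)}|f\circ\theta_T-f|\quad\text{for $f\in C(X^\omega)$.}
\end{equation}

\begin{lemma}\label{amplify}
Suppose that the width is at most $m$. For $k\geq1$ there are increasing integers $n_k$, functions $p_k=(p_{k,1},\dots,p_{k,m}):X^\omega\to[0,1]^m$ of the first $n_k$ letters with $\sum_ip_{k,i}=1$, and algebras $D_{k,i}\subset A_{n_k}$, each a matrix algebra over one of the form \eqref{defD}, with the following property. For each $T\in\SS$ and all sufficiently large $k$,
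\begin{enumerate}
\item $|p_{k,i}\circ\theta_T-p_{k,i}|\leq1/k$, and
\item $Tf\in D_{k,i}$ if $f$ depends on the first $n_k$ letters and vanishes wherever $p_{k,i}\leq1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $G$, and let $K$ consist of the restrictions of the first $k$ elements to words of length at most $k$. Apply Lemma~\ref{partition} to $K$ and $\varepsilon=1/k$ with a large $n$, and set $n_k:=k+n$. For $y\in X^k$ and $v\in X^n$, put $p_{k,i}(yv\eta):=p_i(v)$, and let
\[
D_{k,i}:=\newspan\{s_ybs_z^*:y,z\in X^k,\ b\in D_i\}.
\]
For large $k$, \eqref{expand} writes a given $T$ as a sum of terms $s_yu_gs_z^*$ with $y,z\in X^k$ and $g\in K$. Now (1) follows from Lemma~\ref{partition}\,(1), and (2) from \eqref{inD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
Set $h_{k,i}:=\max(p_{k,i}-1/k,0)^{1/2}$. By Lemma~\ref{amplify} and \eqref{comm}, for $a\in\newspan\SS$ we have $h_{k,i}ah_{k,i}\in D_{k,i}$ for large $k$, and
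\begin{equation}\label{approx}
\sum_{i=1}^mh_{k,i}ah_{k,i}\to a.
\end{equation}
Choose completely positive contractive retractions $P_{k,i}:F\to D_{k,i}$. The maps $a\mapsto\sum_iP_{k,i}(h_{k,i}ah_{k,i})$ are completely positive contractions of finite rank which converge pointwise to the identity. So $F$ is nuclear.

Next we prove (2). We carry out the constructions in $\OO(G,X)$, and write $q$ for the quotient map. The identity of $D_i$ is a sum of projections $s_vs_v^*$, and the corresponding corners of $D_i$ are
\[
s_v\newspan\{u_h:S_i(v)h=S_i(v)\}s_v^*.
\]
The elements $h$ occurring here form a finite subgroup, so $q$ is injective on each corner. Hence it is injective, and therefore isometric, on $D_i$ and on $D_{k,i}$. Now \eqref{approx} gives $\|a\|\leq m\|q(a)\|$ for $a\in\newspan\SS$, so $q$ is injective on the core. An invariant ideal which meets the core trivially is zero, and (2) follows.

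By Lemma~\ref{core}\,(1), it remains to prove the UCT for the core $F$ of $Q$. Let $D'_{k,i}$ be the span of the products $bf$, where $b\in D_{k,i}$ and $f$ depends on the first $n_{k+1}$ letters. The spanning elements of $D_{k,i}$ normalise the algebra of such functions, so $D'_{k,i}$ is a finite-dimensional $C^*$-algebra. Give $W:=\R\times\R^m\times\R^m$ the supremum norm, and write its points as $x=(\tau,x^0,x^1)$. With $\bar k\in\{0,1\}$ denoting the parity of $k$, set
\[
\Delta_{k,i}:=\{x\in W:|\tau-k|\leq\tfrac12,\ x_i^{\bar k}=\max\nolimits_jx_j^{\bar k}\}.
\]
These sets cover $\{\tau\geq\frac12\}$. Define
\[
E:=\{f\in C_0(W,F):f(x)=0\text{ if }\tau\leq\tfrac12,\text{ and }f(x)\in D'_{k,i}\text{ if }x\in\Delta_{k,i}\}.
\]
This is a $C_0(W)$-algebra with finite-dimensional fibres. So it is type I, and satisfies the UCT. We shall show that the inclusion $E\to C_0(W,F)$ has a right inverse in $E$-theory.

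For $t\geq2$, define $y_t=(t,y_t^0,y_t^1):X^\omega\to W$ as follows. We set $y_t^{\bar k}:=p_k$ for $|t-k|\leq\frac34$, and let $y_t^{\bar k}$ pass linearly from $p_k$ to $p_{k+2}$ as $t$ runs from $k+\frac34$ to $k+\frac54$. Let $B$ be the open ball of radius $\delta:=1/(8m)$ about $0$ in $W$. For $\varphi\in C_0(B)$, $a\in F$ and $s\in[0,1]$, put
\[
\Psi_t^s(\varphi\otimes a)(x):=a\,\varphi(x-sy_t),
\]
where $\varphi(x-sy_t)\in C(X^\omega)$ is the function $\xi\mapsto\varphi(x-sy_t(\xi))$. For $T\in\SS$, Lemma~\ref{amplify}\,(1) shows that $y_t\circ\theta_T-y_t\to0$ uniformly. By \eqref{comm} and uniform continuity of $\varphi$, the functions $\varphi(x-sy_t)$ asymptotically commute with $F$, uniformly in $x$ and $s$. Thus $\Psi^s$ is a homotopy of asymptotic morphisms from $C_0(B)\otimes F$ to $C_0(W,F)$. At $s=0$ it is the inclusion, which is a homotopy equivalence.

We claim that $\Psi_t^1(\varphi\otimes T)\in E$ for each $T\in\SS$ and all large $t$. Suppose that $x\in\Delta_{k,i}$ and $\varphi(x-y_t(\xi))\neq0$. Then $|t-k|\leq\frac34$, so $y_t^{\bar k}=p_k$, and $x^{\bar k}$ is within $\delta$ of $p_k(\xi)$. Therefore
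\begin{equation}\label{maxcoord}
p_{k,i}(\xi)\geq\max\nolimits_jp_{k,j}(\xi)-2\delta\geq\frac{3}{4m},
\end{equation}
which exceeds $1/k$ when $t$ is large. For these values of $t$ and $k$, the function $y_t$ depends only on the first $n_{k+1}$ letters. Let $f$ be the characteristic function of $\{p_{k,i}>1/k\}$. Then Lemma~\ref{amplify}\,(2) gives $T\varphi(x-y_t)=(Tf)\varphi(x-y_t)\in D'_{k,i}$, which proves the claim.

So $\Psi^1$ defines an asymptotic morphism into $E$, and we have the required right inverse. All the algebras are separable and nuclear, so $E$-theory agrees with $KK$-theory. Thus $C_0(W,F)$ is a retract of $E$ in $KK$. The UCT passes to retracts and is unaffected by suspension \cite[\S\S23, 25]{bla}, so $F$ satisfies the UCT.
\end{proof}

\section{The $K$-theory of contracting actions}\label{sec:fg}

\begin{thm}\label{fg}
Let $(G,X)$ be a contracting self-similar action, and let $Q$ be an invariant quotient of $\OO(G,X)$, such as $\OO(G,X)$ or $\OO_{\min}(G,X)$. Then $Q$ is nuclear and satisfies the UCT, and $K_0(Q)$ and $K_1(Q)$ are finitely generated groups of equal rank.
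\end{thm}

We assume nothing about $K_*(A)$. The point is that $\Phi_*$ contracts it into a finitely generated subgroup, just as restriction contracts $G$ into $\NN$.

\begin{prop}\label{contractK}
There is a finitely generated subgroup $L$ of $K_*(A)$ such that, for every $\alpha\in K_*(A)$, we have $\Phi_*^n(\alpha)\in L$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Let $m:=|\NN|$, and let $Y$ be the finite set of $m$-tuples $z=(z_1,\dots,z_m)$ of subsets of $\NN$. The spaces
\[
C_i:=\newspan\{e_{z'z}\otimes u_g:z_i'g=z_i\neq\varnothing\}\subset M_Y(A)
\]
are finite-dimensional $C^*$-algebras. For $x\in\R^m$ put $\Lambda(x):=\{i:x_i=\max_jx_j\}$, and define
\[
E:=\{f\in C_0(\R^m,M_Y(A)):f(x)\in C_i\text{ for all }i\in\Lambda(x)\}.
\]
The functions which vanish wherever $|\Lambda(x)|>r$ form an ideal $E^r$, with $E^0=0$ and $E^m=E$. Each nonempty $\Lambda\subset\{1,\dots,m\}$ determines a cell $U_\Lambda:=\{x:\Lambda(x)=\Lambda\}$, homeomorphic to a Euclidean space. Restriction gives an isomorphism
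\[
E^r/E^{r-1}\cong\bigoplus_{|\Lambda|=r}C_0\Big(U_\Lambda,\bigcap_{i\in\Lambda}C_i\Big).
\]
For surjectivity, extend a compactly supported function on $U_\Lambda$ to a function with values in the same algebra and support in the open set $\{x:\Lambda(x)\subset\Lambda\}$. It follows that $K_*(E)$ is finitely generated. We take $L$ to be its image in $K_*(C_0(\R^m,M_Y(A)))$, which we identify with $K_*(A)$ by Bott periodicity.

For each large $n$, choose data $p=p^{(n)}$, $S_i$ and $D_i$ at level $n$ as in Lemma~\ref{partition} and \eqref{defD}. We do this in such a way that the sets $K$ exhaust $G$ and the tolerances $\varepsilon$ tend to $0$ as $n\to\infty$. Put
\[
E_n:=\{f\in C_0(\R^m,A_n):f(x)\in D_i\text{ for all }i\in\Lambda(x)\}.
\]
With $z(v):=(S_1(v),\dots,S_m(v))\in Y$, the map
\[
A_n\to M_{X^n}\otimes M_Y(A),\qquad s_was_v^*\mapsto e_{wv}\otimes e_{z(w)z(v)}\otimes a,
\]
is conjugation by a scalar isometry, and it carries $D_i$ into $M_{X^n}\otimes C_i$. So it carries $E_n$ into $M_{X^n}\otimes E$. Hence, under the standard identification of $K_*(C_0(\R^m,A_n))$ with $K_*(A)$, the image of $K_*(E_n)$ lies in $L$. Under the same identification, the inclusion $A\subset A_n$ induces $\Phi_*^n$.

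Let $B$ be the open ball of radius $1/(8m)$ in $\R^m$. As in the proof of Theorem~\ref{width}, the formula
\[
\Psi_n(\varphi\otimes a)(s,x):=a\,\varphi(x-sp^{(n)})
\]
defines a homomorphism of $C_0(B)\otimes A$ into $\prod_nB_n/\bigoplus_nB_n$, where $B_n:=C_0([0,1]\times\R^m,A_n)$. At $s=0$ it is the inclusion. At $s=1$, the estimate \eqref{maxcoord} and \eqref{inD} show that $\Psi_n(\varphi\otimes u_g)$ belongs to $E_n$ for large $n$. So at $s=1$ the homomorphism takes values in $\prod E_n/\bigoplus E_n$.

Represent the class corresponding to $\alpha$ by a projection or a unitary $c$ in a matrix algebra over the unitisation of $C_0(B)\otimes A$. For large $n$, its image gives a path of almost projections, or almost unitaries, over the unitisation of $C_0(\R^m,A_n)$. The path starts close to $c$ and ends close to a matrix over the unitisation of $E_n$, and all the errors tend to $0$. By functional calculus, $\Phi_*^n(\alpha)$ lies in the image of $K_*(E_n)$, and hence in $L$.
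\end{proof}

\begin{proof}[Proof of Theorem~\ref{fg}]
Nuclearity and the UCT follow from Theorem~\ref{width}. Every element of $K_*(F)$ has the form $\iota_k(\alpha)=\lambda^{k+n}\iota_0(\Phi_*^n(\alpha))$. So by Proposition~\ref{contractK}, every finite subset of $K_*(F)$ lies in $\lambda^n\iota_0(L)$ for large $n$. Thus $K_*(F)$ has finite rank, and is finitely generated as a module over the Noetherian ring $\Z[\lambda,\lambda^{-1}]$.

The kernel and cokernel of $1-\lambda$ are then finitely generated modules on which $\lambda$ acts trivially, so they are finitely generated groups. Since $K_j(F)$ has finite rank, the kernel and cokernel of $1-\lambda$ on $K_j(F)$ have the same rank. The result now follows from Lemma~\ref{core}\,(2).
\end{proof}

\section{Existence of actions with prescribed $K$-theory}\label{sec:exist}

\begin{thm}\label{realise}
Let $N_0$ and $N_1$ be countable abelian groups, let $\nu\in N_0$ have finite order $k$, and let $|X|=k+1$. Then there is a self-similar action $(G,X)$ such that $\OO(G,X)$ is a Kirchberg algebra satisfying the UCT, and
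\[
\big(K_0(\OO(G,X)),[1],K_1(\OO(G,X))\big)\cong(N_0,\nu,N_1).
\]
If $N_0$ and $N_1$ are finitely generated and have equal rank, then we can take $G$ finitely generated and the action contracting.
\end{thm}

We encode a directed graph in the Moore diagram of an action. Suppose that we are given a countable graph with vertex set $V_0\sqcup V_1$ and no edges between $V_0$ and $V_1$. We assume that every vertex emits finitely many edges, and that every vertex in $V_1$ emits at least one. Write $r(f)$ for the range of an edge $f$, and choose integers $c_q\geq1$ for $q\in V_0$. We define endomorphisms $\Theta_0$ of $\Z\mathbf1\oplus\Z V_0$ and $\Theta_1$ of $\Z V_1$ by
\[
\Theta_0(\mathbf1)=d\,\mathbf1,\qquad\Theta_0(q)=c_q\mathbf1+\sum_{f\text{ from }q}r(f),\qquad\Theta_1(q)=\sum_{f\text{ from }q}r(f).
\]

\begin{prop}\label{graph}
There is a self-similar action $(G,X)$ with $|X|=d$ such that $\OO(G,X)$ is a Kirchberg algebra satisfying the UCT, and there are exact sequences
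\[
0\to\coker(1-\Theta_j)\to K_j(\OO(G,X))\to\ker(1-\Theta_{1-j})\to0
\]
in which $\mathbf1$ maps to $[1]$. If the graph is finite, then $G$ is finitely generated and the action is contracting.
\end{prop}

We take $X=\{0,1,\dots,d-1\}$. A \emph{code word} is a word
\[
00\,1z_1\,1z_2\cdots1z_s\,1\qquad(s\geq1,\ z_i\in\{0,1\}).
\]
In a concatenation of code words, $00$ occurs exactly at the beginnings of the code words. Choose large odd integers $\ell_q$, different for different vertices $q$. To the edges $f$ leaving $q$, assign distinct code words $w(f)$ of length $\ell_q$ with $z_1=0$. For $q\in V_0$, choose a set $U_q$ of $c_q$ words of length $\ell_q-1$ beginning with $1$; for $q\in V_1$, let $U_q$ be empty. Let $P_q$ be the set of prefixes of length less than $\ell_q$ of the words in $U_q$ and of the words $w(f)$ with $f$ leaving $q$.

Let $\tilde G$ be the free product of cyclic groups with generators $a_{q,v}$ for $v\in P_q$, where $a_{q,v}$ has order two if $q\in V_0$ and infinite order if $q\in V_1$. Write $a_q:=a_{q,\varnothing}$. We let $a_{q,v}$ act on $X$ as the transposition $(0\ 1)$ if $v\in U_q$, or if $q\in V_1$ and $v=001$, and trivially otherwise. Its restrictions are
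\[
a_{q,v}|_x:=\begin{cases}a_{q,vx}&\text{if $vx\in P_q$}\\a_{r(f)}&\text{if $vx=w(f)$ for an edge $f$ leaving $q$}\\e&\text{otherwise.}\end{cases}
\]
A generator of order two either acts trivially on $X$ and has restrictions of order at most two, or is a transposition with trivial restrictions. So these formulas define a self-similar structure on $\tilde G$.

We call the generators and their inverses \emph{states}. Every restriction of a state is a state or $e$. Every state has a restriction which moves a letter, and so acts nontrivially on $X^*$.

\begin{lemma}\label{states}
For each $g\in\tilde G$ and all sufficiently long $v$, the restriction $g|_v$ is a state or $e$. The structure $(\tilde G,X)$ has width at most $2$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be states. We claim that, for sufficiently long $v$, either $a|_v=b|_v$ or one of them is $e$. Otherwise K\"onig's lemma gives $\xi\in X^\omega$ such that $a|_{\xi(n)}$ and $b|_{\xi(n)}$ are distinct and nontrivial for all $n$.

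Since the restrictions of $a$ along $\xi$ are nontrivial, a tail of $\xi$ is the concatenation of the words $w(f)$ along an infinite path. Here the letter $z_1$ in each $w(f)$ is replaced by $1$ if $a$ is the inverse of a generator of infinite order. The same holds for $b$. The occurrences of $00$ show that the two decompositions of $\xi$ eventually agree. The length of a code word determines the vertex $q$, and if $q\in V_1$, its letter $z_1$ determines whether it is being read by $a_q$ or by $a_q^{-1}$. So the restrictions of $a$ and $b$ agree at the beginning of that code word. This contradiction proves the claim.

Now $(ba)|_v=b|_{a\cdot v}(a^{-1}|_{a\cdot v})^{-1}$, so the claim for $b$ and $a^{-1}$ shows that $(ba)|_v$ is a state or $e$ for long $v$. Each element has only finitely many restrictions at each level, so the first assertion follows by induction on word length.

Let $K$ be finite and let $v$ be long. For $g,h\in K$, the elements $g|_v$, $h|_v$ and $g|_v(h|_v)^{-1}=(gh^{-1})|_{h\cdot v}$ are all states or $e$. If $a$ and $b$ are distinct states, then $ab^{-1}$ has length two in the free product. So $K|_v$ contains at most one state, and $|K|_v|\leq2$.
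\end{proof}

\begin{proof}[Proof of Proposition~\ref{graph}]
Let $G$ be the image of $\tilde G$ in the permutation group of $X^*$. Then $(G,X)$ is a self-similar action, and if the graph is finite, Lemma~\ref{states} shows that it is contracting. Suppose that $g\in\tilde G$ acts trivially. Then so do its restrictions. Since states act nontrivially, Lemma~\ref{states} gives $g|_v=e$ for long $v$, and \eqref{expand} gives $u_g=1$. Hence $\OO(\tilde G,X)=\OO(G,X)$. By Theorem~\ref{width}\,(1), this algebra is nuclear and satisfies the UCT.

A nontrivial finite subgroup of $\tilde G$ is generated by a conjugate $h$ of a generator of order two. There is a word $v$ with $h\cdot v\neq v$, and then $s_v^*u_hs_v=0$. So $1$ and $u_h$ are linearly independent in $\OO_{\min}(G,X)$. Theorem~\ref{width}\,(2) implies that $\OO(G,X)=\OO_{\min}(G,X)$, which is a Kirchberg algebra by Proposition~\ref{min}.

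By Cuntz's computation for free products \cite{cuntz}, and continuity of $K$-theory, $K_0(C^*(\tilde G))$ is freely generated by $[1]$ and the classes of the projections $p_a:=(1-\delta_a)/2$ for the generators $a$ of order two. Likewise $K_1(C^*(\tilde G))$ is freely generated by the classes $[\delta_a]$ for the generators of infinite order. We have $\Phi_*[1]=d[1]$ and $\Phi_*[\delta_a]=\sum_x[\delta_{a|_x}]$. For $a$ of order two,
\[
\Phi_*[p_a]=\begin{cases}[1]&\text{if $a$ acts on $X$ as a transposition}\\\sum_x[p_{a|_x}]&\text{otherwise,}\end{cases}
\]
where $p_e=0$. The compression of $\Phi_*$ to the span of the classes of the $a_{q,v}$ with $v\neq\varnothing$ is locally nilpotent. So the corresponding diagonal block of $1-\Phi_*$ is invertible, and we may eliminate these classes without changing the kernel or cokernel. Following the restrictions of $a_q$ until they reach some $a_{r(f)}$, or a transposition indexed by $U_q$, shows that what remains is $1-\Theta_j$. Now Lemma~\ref{core} gives the exact sequences.
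\end{proof}

\begin{proof}[Proof of Theorem~\ref{realise}]
For the first assertion let $N:=N_0$, and for the second let $N$ be the torsion subgroup of $N_0$. Choose sets $I_j$ and endomorphisms $R_j$ of $\Z I_j$ such that $R_0$ is injective and
\[
\coker R_0\cong N/\langle\nu\rangle,\qquad\coker R_1\cong N_1.
\]
For the first assertion we take the $I_j$ countably infinite and $R_1$ injective, using free resolutions. For the second we take the $I_j$ finite, and then $\ker R_1$ is free with the same rank as $N_1$. Let $\phi:\Z I_0\to N$ lift the map onto $N/\langle\nu\rangle$, and choose integers $b_i\geq1$ with $\phi(R_0(i))=b_i\nu$.

Let $V_j$ have two vertices $i^+$ and $i^-$ for each $i\in I_j$. From $i^-$ we draw two loops and one edge to $i^+$. To draw the edges from $i^+$, write $i-R_j(i)=\sum_ln_ll$. We draw $n_l$ edges to $l^+$ if $n_l>0$, and $|n_l|$ edges to $l^-$ if $n_l<0$, and then add one edge to each of $i^+$ and $i^-$. For $i\in I_0$, put $c_{i^-}:=k$ and $c_{i^+}:=b_i$.

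We have $(1-\Theta_1)(i^-)=-i^--i^+$, so we can eliminate the vertices $i^-$, and then $1-\Theta_1$ becomes $R_1$. In the same way $1-\Theta_0$ becomes the map
\[
\mathbf1\mapsto-k\mathbf1,\qquad i\mapsto R_0(i)-b_i'\mathbf1,\qquad\text{where $b_i'\equiv b_i\pmod k$.}
\]
This map is injective. The assignments $\mathbf1\mapsto\nu$ and $i\mapsto\phi(i)$ define a homomorphism from its cokernel to $N$. This homomorphism is an isomorphism from the subgroup generated by $\mathbf1$ onto $\langle\nu\rangle$, and induces an isomorphism of the quotients, so it is an isomorphism.

Since $\ker R_1$ is free, Proposition~\ref{graph} gives $K_1(\OO(G,X))\cong N_1$ and $K_0(\OO(G,X))\cong N\oplus\ker R_1$, with $[1]$ corresponding to $(\nu,0)$. In both cases this pointed group is isomorphic to $(N_0,\nu)$. In the second case the graph is finite.
\end{proof}

\section{Classification and examples}\label{sec:class}

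\begin{thm}\label{main}
Let $B$ be a $C^*$-algebra.
\begin{enumerate}
\item The algebra $B$ is simple, nuclear and isomorphic to $\OO(G,X)$ for some self-similar action if and only if it is a unital Kirchberg algebra which satisfies the UCT and $[1]$ has finite order in $K_0(B)$.
\item The following are equivalent:
\begin{enumerate}
\item $B\cong\OO_{\min}(G,X)$ for some contracting self-similar action;
\item $B$ is simple, and $B\cong\OO(G,X)$ for some contracting self-similar action of a finitely generated group;
\item $B$ is as in \textnormal{(1)}, and $K_0(B)$ and $K_1(B)$ are finitely generated and have equal rank.
\end{enumerate}
\end{enumerate}
Two algebras in either class are isomorphic if and only if their triples $(K_0,[1],K_1)$ are isomorphic.
\end{thm}

\begin{proof}
The Cuntz relation gives $(|X|-1)[1]=0$ in every quotient of $\OO(G,X)$. So the forward implication in (1) follows from Proposition~\ref{min} and Theorem~\ref{uct}, and (a)$\Rightarrow$(c) follows from Proposition~\ref{min} and Theorem~\ref{fg}. The last assertion is then the Kirchberg-Phillips theorem \cite{ph}. That theorem and Theorem~\ref{realise} give the converse in (1), and also (c)$\Rightarrow$(b). Finally, (b)$\Rightarrow$(a) is immediate.
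\end{proof}

\begin{cor}
For every contracting self-similar action, $\OO(G,X)$ and $\OO_{\min}(G,X)$ have Spanier-Whitehead duals in $KK$-theory, and $\OO_{\min}(G,X)$ is semiprojective.
\end{cor}

\begin{proof}
Separable nuclear algebras which satisfy the UCT and have finitely generated $K$-theory have such duals \cite{kams}, and Kirchberg algebras with these properties are semiprojective \cite{enders}.
\end{proof}

\begin{example}
Take $d=2$, let $V_0$ be empty, and let $V_1$ be a single vertex with $n+1$ loops, where $n\geq2$. Proposition~\ref{graph} gives a contracting action on the binary tree whose Cuntz-Pimsner algebra is simple, with $K_0=0$ and $K_1=\Z/n\Z$. It is not a graph algebra, because its $K_1$-group has torsion.
\end{example}

\begin{example}
Take $d=2$, let $V_0$ be empty, and let $V_1=\N$, with three loops at each vertex and no other edges. Each state has finitely many restrictions, and hence so does each group element. Thus \cite[Theorem~7.3]{lrrw} gives a unique KMS state. The algebra is simple and nuclear, but $K_1=\bigoplus_\N\Z/2\Z$. So the finite-state hypothesis, which suffices for uniqueness of the equilibrium state, cannot replace contraction in Theorem~\ref{fg}.
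\end{example}

We have not identified the dual of $\OO(G,X)$ with an algebra of the limit dynamical system, as was done for regular actions in \cite{bbghsw}. The actions in Theorem~\ref{realise} are not claimed to be level-transitive. We also do not know whether a nuclear $\OO_{\min}(G,X)$ satisfies the UCT when $\OO(G,X)$ is not simple and the action has infinite width.

\end{document}
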